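\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\ssp}{ssp}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}

\title[Separating path systems: a short proof]{Separating path systems in dense regular graphs:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fernandes, Mota and Sanhueza-Matamala showed that the least number of paths strongly separating the edges of a robustly connected, almost $\alpha n$-regular graph on $n$ vertices is $(\sqrt{3\alpha+1}-1+o(1))n$. We give a short, self-contained proof. It needs only linear vertex-connectivity, and so answers a question from their paper. For complete graphs the argument can be made deterministic.
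\end{abstract}

\maketitle

\section{Introduction}

\subsection{Separating path systems}

A family of paths in a graph $G$ \emph{separates} an edge $e$ \emph{from} an edge $f$ if one of its members contains $e$ and avoids $f$. The family is \emph{strong-separating} if it separates every edge from every other edge, and $\ssp(G)$ denotes the least size of such a family.

Separating set systems go back to R\'enyi~\cite{Renyi}. Following a question of Katona, separation by paths was studied by Falgas-Ravry, Kittipassorn, Kor\'andi, Letzter and Narayanan~\cite{FKKLN} and by Balogh, Csaba, Martin and Pluh\'ar~\cite{BCMP}. The latter conjectured that $\ssp(G)=O(n)$ for $n$-vertex graphs. Letzter~\cite{Letzter} obtained $O(n\log^* n)$, and Bonamy, Botler, Dross, Naia and Skokan~\cite{BBDNS} proved the conjecture with the bound $19n$. The constant has since been lowered to $10$ by Liu, Xu and Yang~\cite{LXY} and to $7.75$ by Cranston, Noyman and Yu~\cite{CNY}.

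\subsection{Separating cliques}

The asymptotic answer for complete graphs is due to Fernandes, Mota and Sanhueza-Matamala.

\begin{theorem}[\cite{FMS}]\label{thm:clique}
$\ssp(K_n)=(1+o(1))n$.
\end{theorem}

Kontogeorgiou and Stein~\cite{KS} later proved $\ssp(K_n)\le n+9$. Their construction, which builds on work of Wickes~\cite{Wickes}, is explicit and is specific to complete graphs.

\subsection{Separating regular graphs}

The main theorem of~\cite{FMS} is more general. For $\alpha\in(0,1]$ put
\[
\beta(\alpha)=\sqrt{3\alpha+1}-1,\qquad\text{so that}\qquad \beta(\alpha)^2+2\beta(\alpha)=3\alpha .
\]
That theorem gives $\ssp(G)=(\beta(\alpha)+o(1))n$ when all degrees of $G$ are $\alpha n\pm n^{1-\rho}$ and $G$ is \emph{$(\delta,L)$-robustly-connected}. This means that any two vertices are joined, for some $1\le \ell\le L$, by at least $\delta n^\ell$ paths with exactly $\ell$ inner vertices. We know of no other proof of it. The original proof uses the conflict-free matching theorem of Glock, Joos, Kim, K\"uhn and Lichev~\cite{GJKKL}, then breaks cycles at random, connects paths while maintaining several invariants, and ends with the Local Lemma.

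We prove the following stronger statement without any of these steps.

\begin{theorem}\label{thm:main}
Fix $\alpha\in(0,1]$ and $\delta\in(0,1)$. If $G$ is a $\delta n$-connected graph on $n$ vertices whose degrees are all $(\alpha+o(1))n$, then
\[
\ssp(G)=(\sqrt{3\alpha+1}-1+o(1))n .
\]
\end{theorem}

Theorem~\ref{thm:clique} is the case $G=K_n$, and the general theorem of~\cite{FMS} is Corollary~\ref{cor:FMS} below. Whether linear connectivity is enough was asked in~\cite[Section~9]{FMS}. We quote only textbook facts: the inequalities of Chebyshev, Chernoff and Hoeffding, Menger's theorem, Bertrand's postulate and the existence of primitive roots.

\subsection{Outline of the proof}

As in~\cite{FMS}, we give most edges two or three labels, so that the label sets form an antichain, and we turn each label into a path. Two devices make this quick.

The first is to label small pieces of $G$ independently. We split $V(G)$ at random into $q\approx\sqrt n$ parts. On the set of parts we take $q$ long paths such that most pairs of parts lie on two of them, and no two paths share more than one pair. Each of these paths owns a set of labels. The bipartite graph between two parts is labelled from the two relevant sets, in such a way that each label spans a matching. Globally, a label then spans a sequence of matchings along a path, so \emph{no cycle can arise}. The pieces are independent, so it is enough to control \emph{expectations} in each piece, and the most basic form of the nibble does this.

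The second device joins the components of a label without spoiling the separation. We reserve edge-disjoint sparse graphs $\Gamma_1,\dots,\Gamma_k$ and colour the labels with $k$ colours. A label of colour $j$ is connected using only $\Gamma_j$. Most edges have labels of two different colours, and so they are separated from all connecting edges, \emph{however often these are reused}. The remaining edges form a graph of small maximum degree, which we handle greedily.

Several ingredients come from earlier work. From~\cite{FMS} we take the lower bound, the encoding of a labelling as a hypergraph matching, the use of vertices avoided by a label to make its connections, and the idea of putting two paths through each leftover matching. The cycles of Section~\ref{sec:cycles} are a classical construction from the theory of orthogonal double covers (see~\cite{GGHLL}), applied to separation in~\cite{Wickes,KS}. Ferber, Fox and Jain~\cite{FFJ} built linear forests from matchings between the parts of a random partition in their work on linear arboricity.

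\subsection{Organization of the paper}

Section~\ref{sec:lower} has the lower bound and Section~\ref{sec:prelim} the tools. We label a bipartite piece in Section~\ref{sec:local}, connect paths in Section~\ref{sec:connect} and treat leftover edges in Section~\ref{sec:last}. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}. Section~\ref{sec:cor} derives the results of~\cite{FMS} and gives a deterministic proof for cliques, and Section~\ref{sec:conclusion} has some final remarks.

Asymptotic statements refer to sequences of objects whose size parameter ($n$, $m$ or $D$) tends to infinity. Error terms are uniform over vertices, edges and labels, and inequalities are claimed only for large values of the parameter.

\section{Lower bound}\label{sec:lower}

We recall the count from~\cite[Section~2]{FMS}.

\begin{proposition}\label{prop:lower}
An $n$-vertex graph $G$ with $(\alpha+o(1))n^2/2$ edges has $\ssp(G)\ge(\beta(\alpha)-o(1))n$.
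\end{proposition}

\begin{proof}
Take a strong-separating family of $p=bn$ paths, where we may assume $b\le1$. Different edges lie in different, nonempty sets of paths. So at most $p$ edges lie in exactly one path, and at most $p^2/2$ lie in exactly two. Counting incidences between edges and paths gives $pn\ge 3e(G)-2p-p^2/2$, that is, $b^2+2b\ge3\alpha-o(1)$.
\end{proof}

\section{Preliminaries}\label{sec:prelim}

\subsection{Probabilistic tools}

If $X$ is a sum of independent indicator variables and $0<s\le \E X$, then Chernoff's inequality~\cite[Chapter~2]{JLR} gives
\[
\Pr[|X-\E X|\ge s]\le2\exp(-s^2/(3\E X)).
\]
If $X$ is a sum of at most $q$ independent variables with values in $[0,b]$ and $s>0$, then Hoeffding's inequality~\cite{Hoeffding} gives
\[
\Pr[|X-\E X|\ge s]\le2\exp(-2s^2/(qb^2)).
\]

\subsection{Hypergraph matchings}

The next lemma is a form of the theorems of Frankl and R\"odl~\cite{FR} and of Pippenger and Spencer~\cite{PS}. We prove it in full. The method is R\"odl's nibble~\cite{Rodl}, with the familiar observation that vertices survive almost independently.

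\begin{lemma}\label{lem:nibble}
Fix $r\in\mathbb N$ and $\eta>0$, and let $D\to\infty$. Let $\calH$ be a hypergraph with nonempty edges of size at most $r$, in which every vertex lies in $(1+o(1))D$ edges and every two vertices lie together in $o(D)$ edges. Then there is a random matching $\calM$ in $\calH$ such that $\Pr[e\in\calM]\ge(1-\eta)/D$ for every edge $e$.
\end{lemma}

\begin{proof}
Fix $\gamma>0$ and then $N\in\mathbb N$ with $\exp(-\gamma r)(1-\exp(-\gamma N))>1-\eta$. Put $p_i=\exp(-\gamma i)$ and $W_0=V(\calH)$. In round $i=0,\dots,N-1$, select each edge $f\subseteq W_i$ independently with probability $\gamma p_i^{1-|f|}/D$, and delete the vertices of all selected edges to obtain $W_{i+1}$. A selected edge joins $\calM$ if it meets no other edge selected in the same round. Thus $\calM$ is a matching.

We claim that, for every $i\le N$ and every fixed $u$, uniformly over sets $U$ of $u$ vertices,
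\begin{equation}\label{eq:indep}
\Pr[U\subseteq W_i]=p_i^{u}+o(1).
\end{equation}
This is clear for $i=0$. Suppose it holds for $i$ and every fixed $u$. Given $U$, condition on $U\subseteq W_i$, let $\calE$ be the set of edges meeting $U$, and put
\[
Z=\frac1D\sum_{f\in\calE}p_i^{1-|f|}\,\mathbf 1[f\subseteq W_i].
\]
By the degree assumptions, $|\calE|=(u+o(1))D$, all but $o(D)$ edges of $\calE$ meet $U$ in just one vertex, and all but $o(D^2)$ pairs of them are disjoint outside $U$. Apply~\eqref{eq:indep} to $U$, $U\cup f$ and $U\cup f\cup f'$. It shows that each non-exceptional summand has conditional mean $1+o(1)$, as does the product of each non-exceptional pair of summands. All summands are bounded, so $\E Z=u+o(1)$ and $\E Z^2=u^2+o(1)$. By Chebyshev's inequality, $Z\to u$ in probability. Given $W_i$, the probability that no edge of $\calE$ is selected in round $i$ is
\[
\prod_{f\in\calE,\ f\subseteq W_i}\bigl(1-\gamma p_i^{1-|f|}/D\bigr)=\exp(-\gamma Z)+o(1).
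\]
Hence $\Pr[U\subseteq W_{i+1}]=p_i^u\exp(-\gamma u)+o(1)$, which proves the claim.

Given $W_i\supseteq e$, the probability that no \emph{other} edge meeting $e$ is selected in round $i$ is at least the probability that $e\subseteq W_{i+1}$. Summing over the rounds and using~\eqref{eq:indep}, we get
\[
D\Pr[e\in\calM]\ge\sum_{i<N}\gamma p_i^{1-|e|}\Pr[e\subseteq W_{i+1}]
\ge\exp(-\gamma r)\sum_{i<N}\gamma p_i-o(1).
\]
As $\sum_{i<N}\gamma p_i\ge1-\exp(-\gamma N)$, this is at least $1-\eta$.
\end{proof}

\subsection{Building a base antichain}

\begin{lemma}\label{lem:antichain}
Fix $\alpha\in(0,1]$, let $m\to\infty$, and let $A$ and $B$ be disjoint sets of size $t=\lfloor\beta(\alpha)m\rfloor$. There is an antichain $\calA$ of $(\alpha+o(1))m^2$ pairs and triples in $A\cup B$, each meeting both $A$ and $B$, such that every element lies in $(1+o(1))m$ members of $\calA$ and every two elements lie together in $o(m)$ members.
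\end{lemma}

\begin{proof}
Write $\beta=\beta(\alpha)$, $A=\{a_i:i\in\Z_t\}$ and $B=\{b_i:i\in\Z_t\}$. Let $w=\lceil\sqrt m\,\rceil$, and choose $z=\lfloor(1-\beta)m/3\rfloor\le\binom w2$ distinct pairs $\{x,y\}\subseteq\{1,\dots,w\}$. Let $\calA$ consist of
\begin{itemize}
\item the pairs $\{a_i,b_j\}$ with $i$ and $j$ at cyclic distance more than $w$, and
\item the triples $\{a_i,b_{i+x},b_{i+y}\}$ and $\{b_i,a_{i+x},a_{i+y}\}$, for $i\in\Z_t$ and each chosen $\{x,y\}$.
\end{itemize}
The indices in a triple are within distance $w$ of each other. So $\calA$ is an antichain, and two elements lie together in $O(w)$ members. Each element lies in $t-2w-1+3z=(1+o(1))m$ members. Finally,
\[
|\calA|=t(t-2w-1)+2tz=\bigl(\beta^2+\tfrac23\beta(1-\beta)+o(1)\bigr)m^2=(\alpha+o(1))m^2.\qedhere
\]
\end{proof}

\subsection{A double cover by cycles}\label{sec:cycles}

Let $q\ge5$ be prime and let $g$ be a primitive root modulo $q$, so $g\ne\pm1$. For $c\in\Z_q$, let $C_c$ be the directed cycle through $c+g^0,c+g^1,\dots,c+g^{q-2}$. A pair $(x,y)$ of distinct points is an arc of $C_c$ if and only if $y-c=g(x-c)$, that is, if and only if $c$ equals
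\[
c(x,y):=\frac{gx-y}{g-1}.
\]
Note that
\begin{equation}\label{eq:c}
c(x,y)+c(y,x)=x+y\qquad\text{and}\qquad c(x,y)-c(y,x)=\frac{g+1}{g-1}\,(x-y).
\end{equation}
Given $1\le h\le q-2$, let $T_c$ be the subpath $c+g^0,\dots,c+g^{q-h-1}$ of $C_c$. It omits $h$ points of $\Z_q$ and $h$ arcs of $C_c$. We use two facts.
\begin{enumerate}[label=\textbf{(T\arabic*)}]
\item\label{T1} The points $c(x,y)$ and $c(y,x)$ are distinct, and the set $\{c(x,y),c(y,x)\}$ determines $\{x,y\}$.
\item\label{T2} For each $x$, there are at most $2h$ points $y\ne x$ such that $(x,y)$ is not an arc of $T_{c(x,y)}$ or $(y,x)$ is not an arc of $T_{c(y,x)}$.
\end{enumerate}
The first follows from~\eqref{eq:c}. The second holds because the $T_c$ are translates of each other, so the omitted arcs have only $h$ possible differences.

\section{Separating almost all edges of a bipartite graph}\label{sec:local}

\begin{lemma}\label{lem:local}
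Fix $\alpha\in(0,1]$ and $\eta>0$, and let $m\to\infty$. Let $J$ be a bipartite graph with $(1+o(1))m$ vertices on each side and all degrees $(\alpha+o(1))m$. Let $A$ and $B$ be disjoint sets of $\lfloor\beta(\alpha)m\rfloor$ labels each. There is a random choice of sets $S(e)\subseteq A\cup B$, for $e\in E(J)$, with the following properties, where $e$ is called \emph{labelled} if $S(e)\neq\emptyset$.
\begin{enumerate}[label=\textup{\textbf{(S\arabic*)}}]
\item\label{S1} If $e$ is labelled, then $S(e)$ meets both $A$ and $B$, and $S(e)\not\subseteq S(f)$ for all $f\ne e$.
\item\label{S2} For each label $a$, the set $M_a=\{e:a\in S(e)\}$ is a matching.
\item\label{S3} Each edge is labelled with probability at least $1-\eta$, and $\E|M_a|\ge(1-\eta)m$ for each label $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\calA$ from Lemma~\ref{lem:antichain} and put $D=\alpha m^2$. Define a hypergraph $\calH$ on the disjoint union of $E(J)$, $\calA$ and $V(J)\times(A\cup B)$. For each $e=uv\in E(J)$ and $S\in\calA$, it has the edge
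\[
\{e,S\}\cup(\{u,v\}\times S),
\]
of size at most $8$. The vertices $e$, $S$ and $(v,a)$ of $\calH$ have degrees $|\calA|$, $e(J)$ and $\deg_J(v)\deg_\calA(a)$ respectively, and all of these are $(1+o(1))D$. Two vertices of the form $(v,a)$ and $(v,a')$ lie together in $O(m)\cdot o(m)$ edges. Any other two vertices of a common edge determine one of $e$ and $S$, and leave $O(m)$ choices for the other.

So Lemma~\ref{lem:nibble}, applied with $\eta/2$, gives a random matching $\calM$. Put $S(e)=S$ if the edge given by $e$ and $S$ is in $\calM$, and $S(e)=\emptyset$ if there is no such $S$. Since $\calM$ is a matching, this is well defined and \ref{S1} and~\ref{S2} hold. Moreover, $e$ is labelled with probability at least $(1-\eta/2)|\calA|/D$, and $\E|M_a|\ge(1-\eta/2)e(J)\deg_\calA(a)/D$. This gives~\ref{S3}.
\end{proof}

\section{Connecting paths}\label{sec:connect}

Let $G$ be a $\delta n$-connected graph on $n$ vertices, and put $L=\lceil2/\delta\rceil$. By Menger's theorem, any two vertices are joined by at least $\delta n$ internally disjoint paths. At most one of these has no inner vertex, and at most $n/L\le\delta n/2$ have more than $L$. So for each pair of vertices we can fix at least $\delta n/3$ internally disjoint paths joining them, each with between $1$ and $L$ inner vertices. We call these the \emph{links} of the pair.

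A \emph{linear forest} is a graph whose components are paths, possibly single vertices.

\begin{lemma}\label{lem:join}
Let $F\subseteq G$ be a nonempty linear forest with at most $s$ components. Suppose that each pair of vertices of $F$ has at least $Ls$ links designated as \emph{usable}, and that no usable link has an inner vertex in $F$. Then $F$ extends to a path by adding fewer than $s$ usable links.
\end{lemma}

\begin{proof}
Order and orient the components, and join the last vertex of each to the first vertex of the next, one at a time. At each step the links already chosen have fewer than $Ls$ inner vertices in total. Each of these vertices lies on at most one link of the current pair, so some usable link avoids them all.
\end{proof}

\section{Separating the last few edges}\label{sec:last}

\begin{lemma}\label{lem:last}
Fix $\delta\in(0,1)$ and $0<\mu\le\delta^2/25$. Let $G$ be a $\delta n$-connected graph on $n$ vertices, with $n$ large, and let $H\subseteq G$ have $\Delta(H)\le\mu^2n$. Then some family of at most $9\mu n$ paths in $G$ separates each edge of $H$ from every other edge of $G$.
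\end{lemma}

\begin{proof}
Let $s=\lceil\mu n\rceil$. We first find two proper edge-colourings of $H$, each with $\lceil2\mu n\rceil$ colours and with colour classes of size at most $s$, such that no two edges agree in both. Build them greedily, one after the other. When we reach an edge, at most $2\mu^2n$ colours appear on adjacent edges, and at most $e(H)/s\le\mu n/2$ colours have been used $s$ times. In the second colouring we also avoid the colours of the at most $s-1<\mu n$ other edges with the same first colour. Fewer than $2\mu n$ colours are excluded, so we never get stuck.

Let $M$ be a nonempty colour class of either colouring. Any set of at most $(L+2)s$ vertices is avoided by the interiors of at least $Ls$ links of each pair, because $(2L+2)s\le8s/\delta\le\delta n/3$. So Lemma~\ref{lem:join} extends $M$ to a path $P$ on at most $(L+2)s$ vertices. It also extends $M$ to a path $P'$ using only links with no inner vertex in $P$. Every edge of $P'$ outside $M$ has an end outside $P$, and hence $E(P)\cap E(P')=M$.

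This gives at most $4\lceil2\mu n\rceil\le9\mu n$ paths. Each $e\in E(H)$ is the only edge common to the four paths arising from its two colours.
\end{proof}

\section{Proof of the main result}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bound is Proposition~\ref{prop:lower}. For the upper bound, fix any integer $k$ with $\mu:=\sqrt{6/k}\le\delta^2/25$. We show that $\ssp(G)\le(\beta(\alpha)+9\mu)n$ for large $n$. This suffices, as $k$ can be arbitrarily large. Take $L$ and the links from Section~\ref{sec:connect}, and define the constants
\[
\alpha_0=(1-1/k)\alpha,\qquad \sigma=\delta k^{-3L-2}/4,\qquad \eta=\sigma/(3L).
\]

Choose a prime $q$ with $\sqrt n\le q\le2\sqrt n$, put $m=n/q$ and $h=\lceil q/k\rceil$, and take the paths $T_c$ from Section~\ref{sec:cycles}. Split $\Z_q$ into $k$ intervals of length at most $h$, and say that $c$ has \emph{colour} $\kappa(c)=j$ if it lies in the $j$th interval.

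Call a pair $\{x,y\}$ of distinct points \emph{good} if $(x,y)$ is an arc of $T_{c(x,y)}$, $(y,x)$ is an arc of $T_{c(y,x)}$, and $c(x,y)$ and $c(y,x)$ have different colours. For given $x$, the second identity in~\eqref{eq:c} shows that the colours agree for at most $2(h-1)$ points $y\ne x$. Together with~\ref{T2}, this shows that each $x$ lies in at least $q-4h$ good pairs.

\medskip
\noindent\emph{Step 1: Splitting the graph.}
Put each vertex of $G$ into a uniformly random part $V_x$, where $x\in\Z_q$. Put each edge into one of the graphs $G_0,\Gamma_1,\dots,\Gamma_k$, choosing $G_0$ with probability $1-1/k$ and each $\Gamma_j$ with probability $k^{-2}$. All choices are independent. Let $R_c$ be the union of the $h$ parts $V_x$ with $x\notin V(T_c)$. With high probability the following hold.
\begin{enumerate}[(a)]
\item\label{a} Each part has $(1+o(1))m$ vertices, and each vertex has $(\alpha_0+o(1))m$ neighbours in $G_0$ in each part.
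\item\label{b} For each $c\in\Z_q$, each pair of vertices has at least $\sigma n$ links whose edges are all in $\Gamma_{\kappa(c)}$ and whose inner vertices are all in $R_c$.
\end{enumerate}
Indeed, the quantities in~\ref{a} are binomial, with the stated means, which are of order $\sqrt n$. In~\ref{b}, the links of a pair qualify independently, each with probability at least $k^{-2(L+1)}k^{-L}$, so the mean is at least $4\sigma n/3$. Chernoff's inequality and a union bound give both statements. Fix an outcome for which they hold.

\medskip
\noindent\emph{Step 2: Labelling the edges.}
Take disjoint sets $A_c$, for $c\in\Z_q$, each of $\lfloor\beta(\alpha_0)m\rfloor$ labels. There are at most $\beta(\alpha)n$ labels in all. Independently for each pair $\{x,y\}$ of distinct points, good or not, apply Lemma~\ref{lem:local} with $\alpha_0$ and $\eta$ to $G_0[V_x,V_y]$ and the label sets $A_{c(x,y)}$ and $A_{c(y,x)}$. Put $S(f)=\emptyset$ for the edges $f$ of $G_0$ inside a part. By~\ref{S1} and~\ref{T1}, the set $S(e)$ of a labelled edge identifies its pair of parts, and
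\begin{equation}\label{eq:anti}
S(e)\not\subseteq S(f)\quad\text{whenever $e$ is labelled and $f\in E(G_0)\setminus\{e\}$.}
\end{equation}

For $a\in A_c$, let $F_a$ be the graph on $V(G)\setminus R_c$ formed by the edges that have label $a$ and join $V_x$ to $V_y$ for some arc $(x,y)$ of $T_c$. Order the parts along $T_c$. By~\ref{S2}, each vertex of $F_a$ has at most one neighbour in the preceding part and at most one in the following part. So $F_a$ is a linear forest.

For each vertex $v$, count the unlabelled edges of $G_0$ from $v$ to other parts. For each label $a$, count the edges of $F_a$. Each of these at most $2n$ counts is a sum of at most $q$ independent variables with values in $[0,2m]$. By Hoeffding's inequality, each differs from its mean by more than $\eta n$ with probability at most $2\exp(-\eta^2q/2)=o(1/n)$. Using~\ref{S3} to bound the means, we can fix a labelling such that
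\begin{enumerate}[(a),start=3]
\item\label{c} each vertex sends at most $2\eta n$ unlabelled edges of $G_0$ to other parts; and
\item\label{d} each $F_a$ has at least $(q-h-1)m-2\eta n$ edges.
\end{enumerate}

\medskip
\noindent\emph{Step 3: Connecting the forests.}
Let $a\in A_c$. The forest $F_a$ has $(q-h)m+o(n)$ vertices by~\ref{a}, so by~\ref{d} it has at most $3\eta n=\sigma n/L$ components. By~\ref{b} and Lemma~\ref{lem:join}, there is a path $P_a$ with
\[
F_a\subseteq P_a\subseteq F_a\cup\Gamma_{\kappa(c)}.
\]

Let $e$ be a labelled edge between $V_x$ and $V_y$, where $\{x,y\}$ is good. Then $e$ lies on $P_a$ for every $a\in S(e)$. We claim that these paths separate $e$ from every other edge $f$ of $G$.

If $f\in E(G_0)$, then by~\eqref{eq:anti} there is some $a\in S(e)\setminus S(f)$, and $P_a$ avoids $f$. If $f\in E(\Gamma_j)$, choose $c\in\{c(x,y),c(y,x)\}$ with $\kappa(c)\ne j$. By~\ref{S1} there is some $a\in S(e)\cap A_c$, and again $P_a$ avoids $f$. This proves the claim.

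\medskip
\noindent\emph{Step 4: Finishing the proof.}
Let $H$ consist of all edges of $G$ other than the labelled edges in good pairs, and let $v\in V_x$. By~\ref{a}, at most $(1/k+o(1))n$ edges at $v$ lie outside $G_0$. At most $4h(1+o(1))m=(4/k+o(1))n$ edges join $v$ to parts $V_y$ such that $y=x$ or $\{x,y\}$ is not good. By~\ref{c}, at most $2\eta n\le n/(6k)$ further edges at $v$ belong to $H$. Hence $\Delta(H)\le6n/k=\mu^2n$.

Lemma~\ref{lem:last} now gives at most $9\mu n$ paths that separate each edge of $H$ from every other edge of $G$. Together with the at most $\beta(\alpha)n$ paths $P_a$, they form a strong-separating family.
\end{proof}

\section{Corollaries}\label{sec:cor}

\subsection{Robustly connected graphs}

The following is~\cite[Theorem~7.1]{FMS}. With Proposition~\ref{prop:lower}, it gives~\cite[Theorem~1.2]{FMS}.

\begin{corollary}\label{cor:FMS}
Fix $\alpha,\rho,\eps,\delta\in(0,1)$ and $L\ge1$. For all large $n$, every $(\delta,L)$-robustly-connected graph $G$ on $n$ vertices with all degrees $\alpha n\pm n^{1-\rho}$ satisfies $\ssp(G)\le(\sqrt{3\alpha+1}-1+\eps)n$.
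\end{corollary}

\begin{proof}
Let $X$ be a set of fewer than $\delta n/L$ vertices, and let $u,v\notin X$. For $1\le\ell\le L$, the set $X$ meets at most $\ell|X|n^{\ell-1}<\delta n^\ell$ of the $(u,v)$-paths with $\ell$ inner vertices. So $G-X$ is connected, and $G$ is $(\delta/L)n$-connected. Counterexamples for arbitrarily large $n$ would therefore contradict Theorem~\ref{thm:main}.
\end{proof}

Theorem~\ref{thm:main} covers more graphs than the corollary. For example, two copies of $K_{n/2}$ joined by a perfect matching form an $n/2$-regular, $n/2$-connected graph. It is not robustly connected, since vertices in different copies are joined by only $O(n^{\ell-1})$ paths with $\ell$ inner vertices.

\subsection{Cliques}

Theorem~\ref{thm:clique} has already been proved. For cliques, however, a formula can replace the random labelling, and then the upper bound needs only Section~\ref{sec:cycles} and Lemma~\ref{lem:last}.

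\begin{proof}[Deterministic proof of the upper bound in Theorem~\ref{thm:clique}]
Fix a large prime $q$ and take $h=1$ in Section~\ref{sec:cycles}, so that $T_c$ runs from $c+1$ to $c+g^{-1}$. Let $m$ be the least integer coprime to $6$ with $qm\ge n$. Identify $V(K_n)$ with a subset of $\Z_q\times\Z_m$, and call the fewer than $4q$ unused points \emph{holes}. Put $V_x=\{x\}\times\Z_m$.

For each label $(c,a)\in\Z_q\times\Z_m$, join $(x,u)$ to $(y,2u+a)$ for all arcs $(x,y)$ of $T_c$ and all $u\in\Z_m$. As $m$ is odd, this gives $m$ disjoint paths from $V_{c+1}$ to $V_{c+g^{-1}}$, which we call \emph{strands}. Discard the strands containing holes. Traverse the others alternately forwards and backwards, joining them by edges inside the two end parts, to obtain a path $P_{c,a}$.

An edge joining $(x,u)$ to $(y,v)$ with $x\ne y$ can lie only on the two paths with labels $(c(x,y),v-2u)$ and $(c(y,x),u-2v)$. These labels determine the edge, by~\ref{T1} and because $3$ is invertible modulo $m$. Let $H$ consist of
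\begin{itemize}
\item the edges inside a part;
\item the edges between $V_x$ and $V_y$, where $\{x,y\}$ is exceptional in the sense of~\ref{T2}, or $T_{c(x,y)}$ and $T_{c(y,x)}$ have a common end; and
\item the edges of discarded strands.
\end{itemize}
An edge outside $H$ lies on both of its paths, and these have no other edge in common.

A common end forces $c(x,y)-c(y,x)=\pm(1-g^{-1})$. So, by~\eqref{eq:c} and~\ref{T2}, the first two kinds of edges have degree at most $5m$ in total. If $(y,v)$ comes $j\ge1$ steps after $(x,u)$ on a strand of $(c,a)$, then $v=2^ju+(2^j-1)a$. For given $c$ and given points, this has fewer than $2^q$ solutions $a$. Hence each vertex lies on at most $q\cdot4q\cdot2^q$ discarded strands, and $\Delta(H)\le6n/q$. Lemma~\ref{lem:last} with $\delta=1/2$ gives $\ssp(K_n)\le n+4q+9\sqrt{6/q}\,n$ for large $n$, and $q$ can be arbitrarily large.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

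We have made no attempt to estimate the error term in Theorem~\ref{thm:main}. For cliques it is bounded, by~\cite{KS}, and it would be interesting to know its true order for regular graphs of linear connectivity. Regularity entered our argument only through the degrees of the pieces $G_0[V_x,V_y]$ and the count of edges outside $G_0$. It is natural to ask what replaces $\sqrt{3\alpha+1}-1$ for highly connected dense graphs with an arbitrary degree sequence.

\end{document}
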